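\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}

\newcommand{\eps}{\varepsilon}
\newcommand{\cL}{\mathcal L}
\renewcommand{\phi}{\varphi}

\begin{document}

\title[Lefschetz decompositions and Fox's conjecture]{Lefschetz decompositions and Fox's conjecture\\ for twisted alternating links}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider an alternating link with a bounded number of twist regions and large genus. We prove that its Alexander polynomial satisfies Fox's trapezoidal conjecture and the Hirasawa--Murasugi signature bound, unless the lengths of the twist regions nearly satisfy one of an explicit list of linear equations. No condition is placed on the shape of the diagram. The main tool is a positive formula, indexed by cycles, which expands the spanning tree polynomial of an Eulerian digraph in products of quantum integers. We deduce both conjectures for every alternating diagram whose crossings have been replaced by long coherent twists of comparable lengths, and for a set of density one in every twist family of unbounded genus. The conjectures for arbitrary alternating links remain open.
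\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Let $L$ be a non-split oriented alternating link, with signature $\sigma$. By theorems of Crowell and Murasugi \cite{Cro, Mur58}, its Alexander polynomial is $\sum_{i=0}^d(-1)^ia_it^i$ up to a unit, with $a_i=a_{d-i}>0$. Fox \cite{Fox} conjectured that the sequence $(a_i)$ is \emph{trapezoidal}: for some $i_0\le d/2$,
\[
a_0<a_1<\dots<a_{i_0}=\dots=a_{d-i_0}>\dots>a_d .
\]
Hirasawa and Murasugi \cite{HM} conjectured in addition that $d-2i_0\le|\sigma|$.

Fox's conjecture is known for two-bridge and arborescent links \cite{Har, Mur85}, for knots of genus at most four \cite{OS, Sto}, and for special alternating links \cite{HMV}, see also \cite{KMP, GY1, GY2}. It is also known for diagrammatic Murasugi sums of special links in which all sums have length at most two \cite{AJK, MSV}, for alternating closed $3$-braids \cite{Sta}, and for weaving links \cite{Weave}. We refer to \cite{CFHKT} for a recent account of both conjectures.

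In this paper we allow diagrams of any shape, and bound the number of twist regions instead. A \emph{twist region} is a row of crossings joined by bigons, and its \emph{length} is its number of crossings. It is \emph{coherent} if its two strands run in the same direction; a single crossing counts as coherent. Thus every diagram can be divided into coherent regions. After flypes, we can assume that it is \emph{twist-reduced}, in that no two of these regions can be merged (see Section~\ref{sec:prelim}). Our main result is the following.

\begin{thmA}
For every $k\ge1$ and $\eps>0$ there is an $N_0$ with the following property. Suppose that $L$ has a connected twist-reduced alternating diagram made of $k$ coherent regions, of lengths $n_1\ge\dots\ge n_k$, with $N=\sum n_i\ge N_0$. Put $n_i=0$ for $i>k$. Then $L$ satisfies the Fox and Hirasawa--Murasugi conjectures, except possibly in the following two cases.
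\begin{enumerate}
\item[(i)] $|n_1-N/2|<\eps N$ and $n_k<\eps N$.
\item[(ii)] All but fewer than $\eps N$ of the crossings have the same sign, and either
\[
\sum_i(n_{2i-1}-n_{2i})<\eps N\qquad\text{or}\qquad |n_1-n_2-n_3+n_4|+n_5<\eps N .
\]
\end{enumerate}
\end{thmA}

Here $N-k\le d\le N$, so $N$ is large exactly when the genus is large. The closest earlier result is due to Azarpendar, Juh\'asz and K\'alm\'an \cite{AJK}. They prove Fox's conjecture for \emph{twist-concentrated} links, which are essentially those with $n_1>N/2$. The new content of Theorem~A is the range $n_1\le N/2$, where no single region controls the polynomial.

Long incoherent regions can be allowed too, at the price of a larger exceptional set.

\begin{thmB}
For every $\tau\ge1$ and $\eps>0$ there is an $N_0$ with the following property. Suppose that $L$ has a connected alternating diagram made of at most $\tau$ twist regions, and let $n_1,\dots,n_k$ be the lengths of the coherent ones. If $N=\sum n_i\ge N_0$ and $|\pm n_1\pm\dots\pm n_k|\ge\eps N$ for all choices of signs, then $L$ satisfies the Fox and Hirasawa--Murasugi conjectures.
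\end{thmB}

For hyperbolic alternating links, a bound on $\tau$ amounts to a bound on the volume \cite{Lac}. We deduce both conjectures for the following links:
\begin{itemize}
\item those obtained from any fixed connected alternating diagram by replacing all crossings with sufficiently long coherent twists, the ratios of the lengths being bounded (Corollary~\ref{cor:long});
\item in particular, closures of alternating braids on any number of strands, with a fixed number of syllables and large comparable exponents;
\item a set of density one in every twist family of unbounded genus (Corollary~\ref{cor:density}).
\end{itemize}
These families contain Murasugi sums of every length.

The proofs study the decomposition of $\sum a_iv^{2i-d}$ into characters of irreducible $\mathfrak{sl}_2$-modules, which we call its Lefschetz decomposition. The multiplicities are the differences $a_i-a_{i-1}$. When the twists are long, the leading part of Kauffman's state sum is the spanning tree polynomial of an Eulerian digraph. For such a digraph we find a manifestly positive recursion for the multiplicities (Theorem~\ref{thm:cycle}). It gives lower bounds strong enough to absorb the remaining states.

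\medskip\noindent{\bf Scope.} We do not prove either conjecture for all alternating links. The constants $N_0$ come from a compactness argument, and we do not compute them. Remarks~\ref{rem:lower} and~\ref{rem:exceptions} explain where the method stops.

\medskip\noindent{\bf Outline.} Section~\ref{sec:prelim} recalls the state sum. Section~\ref{sec:cycle} proves the cycle formula and its continuous version. Section~\ref{sec:app} contains the applications to links: we isolate one twist region in Section~\ref{sec:one}, find the limiting digraph in Section~\ref{sec:limit}, deduce positivity in Section~\ref{sec:pos}, and prove the main theorems in Section~\ref{sec:results}.

\medskip\noindent{\bf Conventions.} We write $\partial=v-v^{-1}$ and $[n]=(v^n-v^{-n})/\partial$ for $n\in\mathbb Z$. For a Laurent polynomial $P$ in $v$, the coefficient of $v^j$ is $P_j$, and $\overline P(v)=P(v^{-1})$. Each of our polynomials has exponents of a single parity, and indices always have that parity. For a diagram $D$ of $L$, put
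\[
F_D=\sum_i a_iv^{2i-d},\qquad g_j=(\partial F_D)_j .
\]
Then $g_{-j}=-g_j$, $F_D=\sum_{j>0}g_j[j]$, and $g_{d+1-2i}=a_i-a_{i-1}$. So $F_D$ is trapezoidal if and only if there is a $j_0>0$ with $g_j=0$ for $0<j<j_0$ and $g_j>0$ for $j_0\le j\le d+1$. The Hirasawa--Murasugi bound then reads $j_0\le|\sigma|+1$. We call $D$ \emph{good} if both statements hold. For a function $n$ on a set, $n(K)$ denotes $\sum_{c\in K}n_c$.

\section{Preliminaries}\label{sec:prelim}

Let $D\subset S^2$ be a connected oriented alternating diagram; nugatory crossings are allowed. Let $C=C_+\sqcup C_-$ be its set of crossings, divided by sign. The two Tait graphs of $D$ are dual plane graphs with edge set $C$.

At a crossing $c$, the corner between the incoming strands is opposite the corner between the outgoing strands. We call the Tait edge joining these corners the \emph{arrow} of $c$. It points to the outgoing corner if $c$ is positive, and to the incoming corner if $c$ is negative. As $D$ is alternating, the arrows of $C_+$ all lie in one Tait graph $G_+$, and those of $C_-$ lie in the other one, $G_-$. Incoming and outgoing corners alternate around each region of $D$. Hence the arrows are \emph{Eulerian}: at each vertex of $G_\pm$, as many arrows arrive as leave.

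A \emph{state} is a partition $T=(T_+,T_-)$ of $C$ into a spanning tree of $G_+$ and a spanning tree of $G_-$; either tree determines the other. A crossing is \emph{active} if it lies in $C_+\cap T_+$ or in $C_-\cap T_-$. Let $I(T)$ be the set of inactive crossings. Choose two adjacent regions of $D$ as the roots of $G_+$ and $G_-$. For an active crossing $c$, put $\epsilon_c(T)=1$ if its arrow points away from the root in its tree, and $\epsilon_c(T)=-1$ otherwise. Finally, let $r_\pm$ be the number of edges in a maximal forest of arrows of $G_\pm$.

\begin{theorem}\label{thm:known}
Let $D$ have $s$ Seifert circles. Then
\begin{enumerate}
\item[a)] $F_D=\sum_T\prod_{c\notin I(T)}v^{\epsilon_c(T)}$, for any choice of adjacent roots;
\item[b)] $d=|C|-s+1$;
\item[c)] $|\sigma|=|r_+-r_-|$.
\end{enumerate}
\end{theorem}

Part a) is Kauffman's state sum \cite{Kau}, which has no cancellation for alternating diagrams; see also \cite{OS, Bon}. Part b) is due to Crowell and Murasugi \cite{Cro, Mur58}. Part c) is the formula $|\sigma|=\bigl|\,|V(G_+)|-1-|C_-|\,\bigr|$ of \cite{GL, Tra}, rewritten using the relation $|V(G_+)|-1=r_++|C_-|-r_-$ given by planar duality.

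The symmetrized Seifert form of $D$ has size $d$ and determinant $\pm F_D(1)\ne0$, so $\sigma\equiv d\pmod 2$. In particular, $D$ is good whenever $g_j>0$ for all $0<j\le d+1$.

Kauffman records a state by placing a \emph{marker} at each crossing, in the corner at the end of its tree edge farther from the root. This makes sense for any connected unoriented link projection. We need the following part of the Clock Theorem \cite{Kau}.

\begin{theorem}\label{thm:clock}
For a connected link projection with adjacent roots, any two states are joined by a sequence of moves, each of which turns the markers at two crossings by a quarter turn and fixes all other markers.
\end{theorem}

Given $n\in\mathbb Z_{\ge1}^C$, let $D(n)$ be the alternating diagram obtained by replacing each crossing $c$ with a coherent region of length $n_c$, and put $N=n(C)$. The arrow of $c$ becomes a directed path with $n_c$ edges, and the dual edge becomes $n_c$ parallel edges. The number of Seifert circles does not change, and $r_\pm$ increases by $\sum_{c\in C_\pm}(n_c-1)$.

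\begin{lemma}\label{lem:twist}
With $\mu(T)=\sum_{c\notin I(T)}\epsilon_c(T)n_c$, we have
\[
F_{D(n)}=\sum_TP_T,\qquad P_T=v^{\mu(T)}\prod_{c\in I(T)}[n_c],
\]
where $T$ runs over the states of $D$.
\end{lemma}

\begin{proof}
A spanning tree omits at most one edge of each directed path. The paths which it contains entirely are the active crossings of a state of $D$, and each contributes $v^{\pm n_c}$. If the $i$th edge of the path $c$ is omitted, the path contributes $v^{(i-1)-(n_c-i)}$. The choice of $i$ does not affect the other signs, and the sum over $i$ is $[n_c]$.
\end{proof}

We say that $D(n)$ is \emph{twist-reduced} if no two arrows of $D$ form an edge cut of $G_+$ or of $G_-$. If two arrows do form a cut, the corresponding regions are separated by a two-strand tangle, and flypes across this tangle merge them. So every $D(n)$ can be made twist-reduced by merging regions.

\section{Lefschetz decompositions for Eulerian digraphs}\label{sec:cycle}

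Let $\Gamma$ be a connected Eulerian digraph with edge set $E$, loops and multiple edges being allowed. Let $m(\Gamma)$ be its first Betti number, and give its edges lengths $n\in\mathbb Z^E_{\ge1}$. Choose a root, and set
\[
f_\Gamma=\sum_T\ \prod_{c\in T}v^{\epsilon_c(T)n_c}\prod_{c\notin T}[n_c].
\]
The sum is over spanning trees of the underlying graph, and $\epsilon_c(T)=\pm1$ is defined as before. For unit lengths, this is the polynomial of Murasugi and Stoimenow \cite{MS}.

A \emph{cycle} is a simple cycle of the underlying graph, not necessarily directed. If a cycle $\gamma$ is given an orientation, let $\lambda(\gamma)$ be the total length of its forward edges minus that of its backward edges. The contraction $\Gamma/\gamma$ is again Eulerian, and $m(\Gamma/\gamma)=m(\Gamma)-1$.

\begin{theorem}[Cycle formula]\label{thm:cycle}
The polynomial $f_\Gamma$ does not depend on the root. For every edge $e$,
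\begin{equation}\label{eq:local}
f_\Gamma=\sum_{\gamma\ni e}[\lambda(\gamma)]\,f_{\Gamma/\gamma},
\end{equation}
where each cycle through $e$ is oriented along $e$. Moreover, summing over all unoriented cycles,
\begin{equation}\label{eq:global}
n(E)\,f_\Gamma=\sum_\gamma|\lambda(\gamma)|\,\bigl[\,|\lambda(\gamma)|\,\bigr]\,f_{\Gamma/\gamma}.
\end{equation}
\end{theorem}

\begin{proof}
Replace each edge $c$ by a forward dart $c^+$ and a backward dart $c^-$, with weights $w(c^\pm)=v^{\pm n_c}/[n_c]$. Then $f_\Gamma=Z(\Gamma)\prod_c[n_c]$, where $Z(\Gamma)$ is the total weight of the spanning trees of darts directed away from the root. For every edge,
\[
w(c^+)-w(c^-)=\partial .
\]
Since $\Gamma$ is Eulerian, the weight entering each vertex equals the weight leaving it. Thus the weighted Laplacian has zero row and column sums, and all its cofactors agree. By the matrix-tree theorem, $Z(\Gamma)$ is independent of the root.

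A \emph{unicycle} is a choice of one dart ending at each vertex, such that the chosen darts contain exactly one directed circuit. Adding a dart $\delta$ to a tree rooted at the head of $\delta$ is a bijection onto the unicycles whose circuit contains $\delta$. So these unicycles have total weight $w(\delta)Z(\Gamma)$.

The circuit of a unicycle is either an oriented cycle of $\Gamma$, or the pair of darts of one non-loop edge. The unicycles whose circuit is a given oriented cycle $\gamma$ have total weight $v^{\lambda(\gamma)}Z(\Gamma/\gamma)/\prod_{c\in\gamma}[n_c]$. Subtract the count for $\delta=e^-$ from the count for $\delta=e^+$. The circuit $\{e^+,e^-\}$ cancels, and we obtain
\[
\partial\, Z(\Gamma)=\sum_{\gamma\ni e}\bigl(v^{\lambda(\gamma)}-v^{-\lambda(\gamma)}\bigr)\frac{Z(\Gamma/\gamma)}{\prod_{c\in\gamma}[n_c]} .
\]
This is \eqref{eq:local}. Now multiply \eqref{eq:local} by $n_e$ and sum over $e$. Since $[-\lambda]=-[\lambda]$, the coefficient of $f_{\Gamma/\gamma}$ becomes $\lambda(\gamma)[\lambda(\gamma)]$, for either orientation of $\gamma$. This gives \eqref{eq:global}.
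\end{proof}

\begin{remark}
The count of unicycles is the classical decomposition of the stationary current of a Markov chain into cycle currents, and the weighting by $\lambda(\gamma)$ is the one used to show that entropy production is nonnegative \cite{Hill, Sch}. What is special here is that every edge carries the same current.

By induction, \eqref{eq:global} writes $f_\Gamma$ as a positive combination of products of quantum integers, so $f_\Gamma$ is unimodal. This consequence is known, in stronger forms \cite{HMV, GY1, GY2}. We need the explicit summands.
\end{remark}

We next pass to real lengths $x\in\mathbb R^E_{>0}$, with total $X=x(E)$. For $a\ge0$, let $\beta_a$ be the function equal to $1/2$ on $(-a,a)$ and to $0$ elsewhere. Define $\phi_\Gamma$ by the same sum as $f_\Gamma$, replacing $v^{\pm n_c}$ with the unit mass at $\pm x_c$, $[n_c]$ with $\beta_{x_c}$, and products with convolutions. Each term contains $m=m(\Gamma)$ factors $\beta$. So $\phi_\Gamma$ is supported in $[-X,X]$, and for $m\ge2$ it is a piecewise polynomial function of class $C^{m-2}$.

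If $N\to\infty$ and $n/N\to x$, the measure with mass $N^{-m}(f_\Gamma)_j$ at $j/N$ converges weakly to $\phi_\Gamma$. Therefore \eqref{eq:global} gives $X\phi_\Gamma=\sum_\gamma|\lambda|\,\beta_{|\lambda|}*\phi_{\Gamma/\gamma}$, where $\lambda=\lambda(\gamma)$ is now computed from $x$. By induction $\phi_\Gamma$ is even, and for $m\ge2$ we have, away from finitely many points,
\begin{equation}\label{eq:slope}
-2X\phi_\Gamma'(s)=\sum_\gamma|\lambda|\bigl(\phi_{\Gamma/\gamma}(s-|\lambda|)-\phi_{\Gamma/\gamma}(s+|\lambda|)\bigr).
\end{equation}

For an edge $e$, let $K_\Gamma(e)$ consist of $e$ and all edges $c$ such that $\{e,c\}$ is an edge cut. Put
\[
\kappa(\Gamma)=\max\bigl(0,\ 2\max_e x(K_\Gamma(e))-X\bigr).
\]

\begin{proposition}\label{prop:shape}
Let $m\ge1$. Then $\phi_\Gamma$ is nonincreasing on $[0,\infty)$, and the following hold.
\begin{enumerate}
\item[a)] If $m\ge2$, then $\kappa(\Gamma)<X$, and $\phi_\Gamma'$, where defined, is bounded above by a negative constant on each compact subset of $(\kappa(\Gamma),X)$.
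\item[b)] If $x(K_\Gamma(e))<X/2$ for all $e$, and some directed cycle has length less than $X/2$, then $m\ge3$ and there is an $\eta>0$ with $\phi_\Gamma'(s)\le-\eta s$ for all small $s>0$.
\end{enumerate}
\end{proposition}

\begin{proof}
We use induction on $m$. If $m=1$, then $\Gamma$ is a directed cycle, $\phi_\Gamma=\beta_X$ and $\kappa(\Gamma)=X$; the hypothesis of b) fails.

Let $m\ge2$. By induction, every summand of \eqref{eq:slope} is nonnegative for $s>0$, so $\phi_\Gamma$ is nonincreasing there. An Eulerian digraph is an edge-disjoint union of directed cycles, and here there are at least two of them. The set $K_\Gamma(e)$ lies in every cycle through $e$, so $\kappa(\Gamma)<X$.

Choose a directed cycle $\gamma$ of length $\lambda\le X/2$. Put $\phi_1=\phi_{\Gamma/\gamma}$, $X_1=X-\lambda$ and $\kappa_1=\kappa(\Gamma/\gamma)$. Cuts of $\Gamma/\gamma$ are cuts of $\Gamma$, so
\begin{equation}\label{eq:kappa}
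\kappa_1\le\max\bigl(0,\ 2\max_e x(K_\Gamma(e))-X+\lambda\bigr)\le\kappa(\Gamma)+\lambda .
\end{equation}
By induction, or directly if $m=2$, we have $\phi_1(a)>\phi_1(b)$ whenever $0\le a<b$, $a<X_1$ and $b>\kappa_1$. For $s\in(\kappa(\Gamma),X)$, these conditions hold with $a=|s-\lambda|$ and $b=s+\lambda$, because $\lambda\le X_1$. So the summand of $\gamma$ in \eqref{eq:slope} is positive on this interval. It is constant there if $m=2$, and continuous if $m\ge3$. This proves a).

In b) we can take $\lambda<X/2$. Then $\lambda<X_1$, and the first inequality in \eqref{eq:kappa} gives $\kappa_1<\lambda$. In particular $\kappa_1<X_1$, so $m(\Gamma/\gamma)\ge2$. By a), $\phi_1'$ is bounded above by a negative constant near $\lambda$. Hence $\phi_1(\lambda-s)-\phi_1(\lambda+s)$ is at least a positive multiple of $s$ for small $s>0$, and b) follows from \eqref{eq:slope}.
\end{proof}

\begin{example}\label{ex:double}
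Let $\Gamma$ be a directed cycle with $p\ge3$ edges of lengths $n_1,\dots,n_p$, in which every edge has been doubled. By \eqref{eq:local},
\[
f_\Gamma=2^{p-1}[n_1+\dots+n_p]\,[n_1]\cdots[n_p].
\]
There are no cuts with two edges, and yet $\phi_\Gamma''(0)=0$. So the condition on directed cycles in b) cannot be dropped.
\end{example}

\section{Applications}\label{sec:app}

\subsection{A single twist region}\label{sec:one}

We return to the diagram $D(n)$. From now on $F$, $d$, $g_j$, $\sigma$ and $r_\pm$ refer to $D(n)$, while states are states of $D$.

Fix $e\in C$. The two signs play symmetric roles, so assume $e\in C_+$. Take the head of its arrow as the root of $G_+$, and the region at a neighbouring corner of $e$ as the root of $G_-$. Define
\[
U=\sum_{T:\ e\in I(T)}Q_T,\qquad Q_T=v^{n_e+\mu(T)}\prod_{c\in I(T)\setminus e}[n_c].
\]
Let $K(e)$ consist of $e$ and all $c\in C_+$ such that $\{e,c\}$ is an edge cut of $G_+$.

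\begin{lemma}\label{lem:U}
The coefficients of $U$ are nonnegative and have the following properties.
\begin{enumerate}
\item[a)] $g_j=U_j-U_{-j}$ for all $j$.
\item[b)] If $U_j>0$ and $j<d+1$, then $U_{j+2}>0$.
\item[c)] $U_j=0$ for $j<2n(K(e))-N$.
\item[d)] Some $Q_T$ has lowest degree $b\le r_+-r_-+1$, with equality if $C_+=\{e\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
a) If $e$ is active, it points to the root. So Lemma~\ref{lem:twist} reads $F=[n_e]A+v^{-n_e}B$, where $A=v^{-n_e}U$ and $B$ do not depend on $n_e$. Thus
\[
\partial F=v^{n_e}A+v^{-n_e}(\partial B-A).
\]
The left side changes sign under $v\mapsto v^{-1}$, whatever the value of $n_e$. Taking $n_e$ large, we find $\partial B-A=-\overline A$. Hence $\partial F=U-\overline U$ for every $n_e$.

b) Set $n_e=1$, and smooth the crossing $e$ of $D(n)$ in the way that deletes its arrow. The resulting projection is connected, since an arrow is never a bridge. The polynomial $A$ is the sum over its states, with the original weights at the remaining crossings. A quarter turn of a marker changes the exponent by $\pm1$, so a move in Theorem~\ref{thm:clock} changes it by $0$ or $\pm2$. Therefore the exponents occurring in $U$ have no gaps. They include $d+1$, since $U_{d+1}\ge g_{d+1}>0$ by a).

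c) Let $c\in K(e)\setminus e$. The arrow $e$ crosses the cut $\{e,c\}$ towards the side containing the root, so $c$ crosses it in the other direction. If $e$ is inactive, $T_+$ must contain $c$, and $\epsilon_c(T)=1$. Each crossing $c\notin K(e)$ contributes at least $-n_c$ to every exponent.

d) Choose a maximal forest $S$ of arrows of $G_+$ not containing $e$. By planar duality, $C_+\setminus S$ is a spanning tree of $G_-/C_-$. Each component of the graph of arrows $(V(G_-),C_-)$ thus has a distinguished vertex: either the root, or the endpoint of the edge of this tree which leads from the component towards the root. The components are Eulerian, hence strongly connected. So each has a spanning tree directed towards its distinguished vertex. Together with $C_+\setminus S$, these trees form a spanning tree $T_-$ of $G_-$.

In the resulting state, $e$ is inactive and the active crossings of each sign form a maximal forest. Consequently
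\[
r_\pm=\sum_{c\in C_\pm\setminus I(T)}n_c+\sum_{c\in C_\pm\cap I(T)}(n_c-1).
\]
The negative crossings contribute exactly $-r_-$ to the lowest degree of $Q_T$. The positive ones contribute at most $r_++1$, with equality if $C_+=\{e\}$.
\end{proof}

The next statement is a form of the result on twist-concentrated links in \cite{AJK}.

\begin{proposition}\label{prop:conc}
If $2n(K(e))>N$ for some crossing $e$, then $D(n)$ is good.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:U}c), $U$ has only positive exponents, so $g_j=U_j$ for $j>0$. By b), $F$ is trapezoidal and $j_0$ is the lowest degree of $U$. By d), $j_0\le|\sigma|+1$.
\end{proof}

\subsection{The limiting digraph}\label{sec:limit}

In this subsection and the next, we work in the following setting.

\begin{assumption}\label{ass}
The diagram $D$ is fixed, and $n$ runs through a sequence with $N\to\infty$ and $n/N\to x\in\mathbb R^C_{\ge0}$.
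\end{assumption}

Call $c$ \emph{long} if $x_c>0$, and \emph{short} otherwise. Short lengths are $o(N)$, but need not be bounded. Call $x$ \emph{resonant} if $x(S)=1/2$ for some $S\subset C$.

Let $\cL_\pm\subset C_\pm$ be the sets of long crossings. Let $\Gamma_\pm$ be obtained from $G_\pm$ by contracting all edges outside $\cL_\pm$; this is a connected Eulerian digraph. Glue $\Gamma_+$ and $\Gamma_-$ at their roots to get $\Gamma$. It carries the lengths $x$, of total $1$. Put $m=m(\Gamma)$ and $\phi=\phi_\Gamma=\phi_{\Gamma_+}*\phi_{\Gamma_-}$. For a long crossing $e$, we have $K_\Gamma(e)\subset K(e)$.

Let $\ell(T)$ be the number of long inactive crossings in a state $T$. The edges $T_\pm\cap\cL_\pm$ connect $\Gamma_\pm$. Hence $\ell(T)\le m$, with equality exactly when both are spanning trees. In that case we call $T$ \emph{leading}. By planar duality, the trees $T_+$ of the leading states are obtained by making three independent choices:
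\begin{itemize}
\item a maximal forest among the edges $\cL_-$ of $G_+$, or equivalently, on taking the complement in $\cL_-$, a spanning tree of $\Gamma_-$;
\item a maximal forest $T_0$ of $(G_+\setminus\cL_+)/\cL_-$;
\item a spanning tree of $\Gamma_+$.
\end{itemize}
In a leading state, $T_\pm$ restricts to a spanning tree of each subgraph which is contracted to a vertex of $\Gamma_\pm$. So the sign $\epsilon_c(T)$ of a long active crossing can be read off in $\Gamma$. The set of short inactive crossings depends only on $T_0$. We put
\[
W=\sum_{T_0}\ \prod_{c\text{ short and inactive}}n_c .
\]

\begin{lemma}\label{lem:exchange}
Let $T$ be any state, and $p=m-\ell(T)$. List the lengths of the short crossings in $I(T)$, and omit the $p$ largest, or all of them if there are fewer. The product of the remaining lengths is at most $W$.
\end{lemma}

\begin{proof}
We have $\ell(T)=|\cL_+|-|T_+\cap\cL_+|+|T_+\cap\cL_-|$. Up to a constant, this is an additive weight on spanning trees of $G_+$. A spanning tree which does not have maximal weight can be improved by exchanging two edges, at least one of which must be long. So at most $p$ exchanges turn $T$ into a leading state, and each changes the status of at most one short crossing. The product of the short inactive lengths of that leading state is a summand of $W$.
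\end{proof}

\begin{lemma}\label{lem:conv}
Let $r\in\{1,2\}$. If $m\ge r+2$, then, uniformly in $j$,
\begin{equation}\label{eq:conv}
\frac{(\partial^rF)_j}{2WN^{m-1-r}}-(-2)^r\phi^{(r)}(j/N)\longrightarrow0 .
\end{equation}
If $m=3$, $r=2$ and $x$ is not resonant, there is a $\delta>0$ such that $\phi''$ is constant on $[-\delta,\delta]$ and \eqref{eq:conv} holds uniformly for $|j|\le\delta N$.
\end{lemma}

\begin{proof}
Write $P_T=P_T^{\rm long}P_T^{\rm short}$, separating the factors of long and short crossings. The second factor has nonnegative coefficients, and its exponents are $o(N)$.

Suppose $m\ge r+2$. For $q\ge2$ long crossings $c_1,\dots,c_q$, we have, uniformly in $j$,
\[
\frac{([n_{c_1}]\cdots[n_{c_q}])_j}{2N^{q-1}}-(\beta_{x_{c_1}}*\dots*\beta_{x_{c_q}})(j/N)\longrightarrow0 .
\]
This is immediate for $q=2$, and follows in general by induction, using Riemann sums. Let $T$ be leading. We use $\partial[n]=v^n-v^{-n}$ on $r$ of its long factors, and the limit above on the other $m-r\ge2$. Note that $-2\beta_a'$ is the difference of the unit masses at $a$ and $-a$. The limit function is uniformly continuous, so multiplying by $P_T^{\rm short}/P_T^{\rm short}(1)$ does not change it. Summing over the three independent choices, we see that the leading states satisfy \eqref{eq:conv} by themselves.

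Now let $T$ be a state with $\ell=\ell(T)<m$. Let $M$ be the product of the lengths $n_c$, $c\in I(T)$, with the $r+1$ largest omitted. The polynomials $\partial$ and $\partial[n]$ have two coefficients $\pm1$, and $[n]$ has $n$ coefficients equal to $1$. Hence $|(\partial^rP_T)_j|\le2^rM$ for all $j$. Let $R=o(N)$, $R\ge1$, bound the short lengths. By Lemma~\ref{lem:exchange}, for large $N$,
\[
M\le WN^{\ell-r-1}R^{m-\ell}\quad\text{if }\ell\ge r+1,\qquad M\le WR^{m-r-1}\quad\text{if }\ell\le r .
\]
In both cases $M=o(WN^{m-1-r})$, which proves \eqref{eq:conv}.

Finally, suppose that $m=3$, $r=2$ and $x$ is not resonant. Choose $\delta>0$ with $|\sum_c\pm x_c|>2\delta$ for all signs. The polynomial $\partial^{\ell(T)}P_T^{\rm long}$ is a signed sum of monomials with exponents $\sum_{c\text{ long}}\pm n_c$, and for large $N$ these lie outside $[-2\delta N,2\delta N]$. If $\ell(T)\le2$, it follows that $(\partial^2P_T)_j=0$ for $|j|\le\delta N$. If $\ell(T)=3$, then $\partial^2P_T^{\rm long}$ is a signed sum of four shifted quantum integers, none of which begins or ends in the range $|j|\le3\delta N/2$. Its coefficients in this range are constant, and equal $8$ times the second derivative at $0$ of the corresponding term of $\phi$. Therefore $(\partial^2F)_j=8W\phi''(0)$ for $|j|\le\delta N$.
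\end{proof}

\subsection{Positivity of the multiplicities}\label{sec:pos}

\begin{proposition}\label{prop:strict}
Under Assumption~\ref{ass}, suppose that
\begin{enumerate}
\item[a)] $x(K_\Gamma(e))<1/2$ for every edge $e$ of $\Gamma$;
\item[b)] $\Gamma$ has a directed cycle of length less than $1/2$;
\item[c)] $m\ne3$, or $x$ is not resonant.
\end{enumerate}
Then for large $N$ we have $g_j>0$ for all $0<j\le d+1$. In particular, $D(n)$ is good.
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:shape}, $m\ge3$ and $\phi'$ is continuous and negative on $(0,1)$. By c), $\phi''$ is continuous near $0$, and Proposition~\ref{prop:shape}b) gives $\phi''(0)<0$.

Apply Lemma~\ref{lem:conv} with $r=2$. For some $\delta>0$ and all large $N$,
\[
g_{j-1}-g_{j+1}=(\partial^2F)_j<0\qquad\text{for }|j|\le\delta N .
\]
Since $g_{-j}=-g_j$, we get $g_j>0$ for $0<j\le\delta N$.

Fix a long crossing $e$. Lemma~\ref{lem:conv} with $r=1$ gives $g_j>0$ for $\delta N\le j\le(1-x_e)N$.

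For the remaining range we use Lemma~\ref{lem:U}. We have $U_j\ge g_j>0$ for the least positive index $j$, so $U_j>0$ for all $0<j\le d+1$. If $j>(1-x_e)N$ and $N$ is large, then $-j<2n_e-N$. Thus $U_{-j}=0$ and $g_j=U_j>0$.
\end{proof}

On the boundary between Propositions~\ref{prop:conc} and~\ref{prop:strict}, the function $\phi$ does not decide the signs of the central multiplicities. If there are no short crossings, we can argue directly.

\begin{proposition}\label{prop:half}
Under Assumption~\ref{ass}, suppose that all crossings are long and that $x_e=1/2$ for some $e$. Then $D(n)$ is good for large $N$.
\end{proposition}

\begin{proof}
Assume $e\in C_+$. If $C_-$ is empty, then $D(n)$ is special alternating. In this case $F$ is trapezoidal by \cite{HMV}, and the signature bound is trivial because $|\sigma|=d$.

Otherwise the arrows of $G_-$ contain a cycle, so every state has an inactive negative crossing. Hence each summand of $U$ has the form
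\[
Q_T=v^{b_T}\prod_{c\in I(T)\setminus e}\bigl(1+v^2+\dots+v^{2n_c-2}\bigr),
\]
where the product is not empty. By Lemma~\ref{lem:U}c), $b_T\ge2n_e-N$, and the right side is $o(N)$. Put $\delta=\min_cx_c$. For large $N$, the polynomial $Q_T$ agrees in degrees at most $\delta N$ with the series $v^{b_T}(1-v^2)^{-i}$ for some $i\ge1$, whose coefficients are nondecreasing. So $(Q_T)_j-(Q_T)_{-j}$ is nonnegative and nondecreasing for $0<j\le\delta N$, and the same is true of $g_j$. For $j>\delta N/2$, we have $g_j=U_j$.

It follows that $g_j\ge0$ for all $j>0$. Suppose that $g_j>0$ with $0<j<d+1$. If $j+2\le\delta N$, then $g_{j+2}\ge g_j>0$. Otherwise $g_{j+2}=U_{j+2}>0$ by Lemma~\ref{lem:U}b). So $F$ is trapezoidal.

Now take the summand given by Lemma~\ref{lem:U}d), with lowest degree $b$. If $b>0$, it contributes positively to $g_b$, so $j_0\le b\le|\sigma|+1$. If $b\le0$, then $b=o(N)$ and the summand contributes positively to $g_{2-b}$, so $j_0\le2-b$. When $C_+=\{e\}$, we have $2-b=r_--r_++1\le|\sigma|+1$. When $C_+\ne\{e\}$, the ratio $|\sigma|/N$ tends to $x(C_+)-x(C_-)>0$, and again $j_0\le|\sigma|+1$ for large $N$.
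\end{proof}

\subsection{The trapezoidal property: results}\label{sec:results}

\begin{proof}[Proof of Theorem A]
Suppose that there is a sequence of twist-reduced diagrams $D(n)$ with $|C|=k$ and $N\to\infty$, which are not good and satisfy neither (i) nor (ii). There are finitely many possibilities for $D$, so we can pass to a subsequence satisfying Assumption~\ref{ass}.

If some $x_e>1/2$, Proposition~\ref{prop:conc} gives a contradiction. If the largest $x_e$ equals $1/2$, the failure of (i) shows that all crossings are long, and Proposition~\ref{prop:half} gives a contradiction. So all $x_e<1/2$. The digraph $\Gamma$ has no cuts with two edges, so $K_\Gamma(e)=\{e\}$ and condition a) of Proposition~\ref{prop:strict} holds. In particular, $\Gamma$ is not a single cycle.

Suppose first that $\Gamma$ decomposes into three or more directed cycles. One of them has length at most $1/3$, so condition b) holds. If $m=3$, there are exactly three cycles, and they span the cycle space. Any two edges of the same cycle would then form a cut, so all three are loops. As each has length less than $1/2$, the vector $x$ is not resonant. So c) holds as well, and Proposition~\ref{prop:strict} gives a contradiction.

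Thus every decomposition of $\Gamma$ consists of two directed cycles; let $\gamma_1,\gamma_2$ be one such. Both pass through every vertex, since the two edges at a vertex of degree two would form a cut. The number $p$ of vertices is at least $2$, since otherwise one of two loops would have length at least $1/2$. In particular $\Gamma=\Gamma_+$ or $\Gamma=\Gamma_-$, so all long crossings have the same sign.

Let $u\to u'$ be an edge of $\gamma_2$, and suppose that $u'$ is not the successor $u''$ of $u$ on $\gamma_1$. This edge and the path from $u'$ to $u$ along $\gamma_1$ form a directed cycle which misses $u''$. Its complement has degree four at $u''$, so it splits into at least two directed cycles. This is impossible. Hence $\Gamma$ is a directed $p$-cycle with all edges doubled, and $m=p+1$.

Either b) or c) of Proposition~\ref{prop:strict} must fail. If b) fails, the two edges in each parallel pair have equal length, since otherwise the shorter edges would form a directed cycle of length less than $1/2$. Then $\sum_i(n_{2i-1}-n_{2i})=o(N)$. If c) fails, there are exactly four long crossings, and two of them have total length $1/2$. Then $|n_1-n_2-n_3+n_4|+n_5=o(N)$. In both cases (ii) holds for large $N$, which is the final contradiction.
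\end{proof}

\begin{corollary}\label{cor:long}
Let $D$ be a connected oriented alternating diagram, and $\eps>0$. Then all but finitely many of the diagrams $D(n)$ with $\min_cn_c\ge\eps\max_cn_c$ satisfy the Fox and Hirasawa--Murasugi conjectures.
\end{corollary}

\begin{proof}
If all crossings have the same sign, this follows from \cite{HMV}. Otherwise, make $D(n)$ twist-reduced by merging regions. Every region has length at least $\eps N/|C|$, and both signs occur. So neither exception in Theorem~A, applied with $\eps/|C|$ in place of $\eps$, can occur.
\end{proof}

To treat incoherent regions, we use the following form of the Conway skein relation. Let $\widetilde D$ be a connected alternating diagram divided into twist regions. Let $D_\emptyset$ be obtained by removing $w_i\ge0$ full twists from the $i$th incoherent region, so that one or two crossings remain there. For a set $S$ of incoherent regions, let $D_S$ be obtained from $D_\emptyset$ by the oriented smoothing of one crossing in each region of $S$.

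\begin{lemma}\label{lem:incoherent}
If all the connected diagrams $D_S$ are good, then so is $\widetilde D$.
\end{lemma}

\begin{proof}
The arrows of an incoherent region are parallel edges with alternating directions, and a state has at most one active crossing in the region. Oriented smoothing contracts an arrow. The states in which one of the $2w_i$ removed crossings is active therefore contribute $w_i[2]$ times the state sum of the contraction. Hence
\[
F_{\widetilde D}=\sum_S\Bigl(\prod_{i\in S}w_i\Bigr)[2]^{|S|}F_{D_S},
\]
where the sum is over those $S$ for which $D_S$ is connected. By Theorem~\ref{thm:known}b), all nonzero summands have the same degree. Since $[2][j]=[j-1]+[j+1]$, multiplication by $[2]$ preserves the trapezoidal property. A sum of trapezoidal polynomials of the same degree is trapezoidal, and its $j_0$ is the least among those of the summands. Finally, $\widetilde D$ and $D_\emptyset$ have the same ranks $r_\pm$, so the summand $S=\emptyset$ gives the signature bound.
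\end{proof}

\begin{proof}[Proof of Theorem B]
Suppose that there are counterexamples with $N\to\infty$. By Lemma~\ref{lem:incoherent}, each gives a connected diagram $D_S$ which is not good. We have $D_S=D(n)$, where $D$ has at most $2\tau$ crossings and the entries of $n$ are $n_1,\dots,n_k$ and some ones. Pass to a subsequence satisfying Assumption~\ref{ass}. By hypothesis, $x$ is not resonant.

If $x(K_\Gamma(e))>1/2$ for some $e$, then Proposition~\ref{prop:conc} applies for large $N$. Otherwise all $x(K_\Gamma(e))<1/2$, so $\Gamma$ decomposes into at least two directed cycles. One of them has length at most $1/2$, and hence less than $1/2$. Then Proposition~\ref{prop:strict} applies. In both cases $D(n)$ is good for large $N$, a contradiction.
\end{proof}

\begin{corollary}\label{cor:density}
Fix a connected oriented alternating diagram and $q$ of its crossings. At each of these, choose either the coherent or the incoherent direction of twisting, with at least one coherent choice. Insert $b_i$ full twists at the $i$th crossing, keeping the diagram alternating. The proportion of $b\in\{1,\dots,R\}^q$ for which the resulting link satisfies the Fox and Hirasawa--Murasugi conjectures tends to $1$ as $R\to\infty$.
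\end{corollary}

\begin{proof}
Fix $\eps>0$. The proportion of $b$ with $N<N_0$ tends to $0$. Each sum $\pm n_1\pm\dots\pm n_k$ is a nonconstant affine function of $b$, and $N=O(R)$. So the proportion of $b$ for which one of these sums has absolute value less than $\eps N$ is $O(\eps)+o(1)$. Apply Theorem~B, and let $\eps\to0$.
\end{proof}

\begin{remark}\label{rem:lower}
The states which are not leading cannot be handled by proving unimodality separately for each value of $|I(T)|$. For the closure of $(\sigma_1\sigma_2^{-1})^4$, the graph $G_+$ is a wheel with four spokes. The eight states with six inactive crossings contribute $3v^{2}+2+3v^{-2}=3[3]-[1]$.
\end{remark}

\begin{remark}\label{rem:exceptions}
We know of no counterexample among the exceptions in Theorem~A. They are the places where our estimates lose control of the central multiplicities. Either $\phi''(0)$ vanishes, as in Example~\ref{ex:double}, or $m\le3$ and the states which are not leading may contribute at the same order as the leading ones. The simplest case left open is that of two long regions of nearly equal length, inserted in an arbitrary fixed diagram.
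\end{remark}

\end{document}
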